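\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\des{\mathsf{des}}
\def\maj{\mathsf{maj}}
\def\fmaj{\mathsf{fmaj}}
\def\Des{\mathrm{Des}}
\def\Pk{\mathrm{Pk}}
\def\ch{\mathrm{ch}}
\def\Hilb{\mathrm{Hilb}}
\def\SS{\mathfrak{S}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\ba{\mathbf{a}}
\def\e{\mathbf{e}}

\begin{document}

\begin{center}
{\Large\bf Equivariant $q$-$\gamma$-positivity of Eulerian polynomials\\[4pt] of types $A$ and $B$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
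\end{center}

\noindent{\bf Abstract.}
The $q$-Eulerian polynomials of types $A$ and $B$ have positive $q$-$\gamma$-expansions, found by Han, Jouhet and Zeng and recently interpreted by Ding, Wang and Yan in terms of trees. We show that this positivity holds separately in each irreducible representation. In type $A$, the descent number and the major index have a $q$-$\gamma$-positive distribution on every Schur $P$-positive set of permutations. In type $B$, the descent number and the flag major index have such a distribution on the signings of every Schur-positive set. The proof has three parts:
\begin{itemize}
\item the $q$-$\gamma$-coefficients are expressed through four $q$-commuting operators;
\item this expression is realized as the equivariant Euler characteristic of a complex of polynomial-valued functions on words;
\item the homology of the complex is shown to vanish in positive degrees.
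\end{itemize}
For permutations whose inverse has a prescribed peak set, we identify the coefficients with weighted counts of Andr\'e trees. This gives a $q$-analogue of a conjecture of Gessel and Zhuang, and of its refinement by Ge and Lin. A parallel formula holds in type $B$.

\section{Introduction}

Write $\SS_n$ for the symmetric group on $[n]=\{1,\dots,n\}$. For $\pi\in\SS_n$, put $\Des(\pi)=\{i\mid \pi_i>\pi_{i+1}\}$. The size and the sum of this set are the {\em descent number} $\des(\pi)$ and the {\em major index} $\maj(\pi)$. For a signed permutation $\sigma$ of $[n]$, let $\des_B(\sigma)$ count the indices $0\le i<n$ with $\sigma_i>\sigma_{i+1}$, where $\sigma_0=0$. Let $\fmaj(\sigma)$ be twice the sum of these indices plus the number of negative entries. The $q$-Eulerian polynomials of Carlitz \cite{Car} and of Chow and Gessel \cite{CG} are
\[
A_n(t,q)=\sum_{\pi\in\SS_n}t^{\des(\pi)}q^{\maj(\pi)},\qquad
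B_n(t,q)=\sum_{\sigma}t^{\des_B(\sigma)}q^{\fmaj(\sigma)}.
\]

Foata and Sch\"utzenberger \cite{FS} proved that $A_n(t,1)$ is {\em $\gamma$-positive}: it is a nonnegative combination of the polynomials $t^{k-1}(1+t)^{n+1-2k}$. See \cite{Ath} for a survey of this property. Han, Jouhet and Zeng found a $q$-analogue. For $N\in\mathbb Z$, let $(x;q)_N=\prod_{i\ge0}(1-xq^i)/(1-xq^{N+i})$.

\begin{theorem}[\cite{HJZ}]\label{thm-HJZ}
There are $a_{n,k}(q),b_{n,k}(q)\in\N[q]$ with
\begin{align}
A_n(t,q)&=\sum_{k=1}^{\lfloor(n+1)/2\rfloor}a_{n,k}(q)\,t^{k-1}(-tq^k;q)_{n+1-2k},\label{HJZ-A}\\
B_n(t,q)&=\sum_{k=0}^{\lfloor n/2\rfloor}b_{n,k}(q)\,t^{k}(-tq^{2k+1};q^2)_{n-2k}.\label{HJZ-B}
\end{align}
\end{theorem}

We call a polynomial {\em $q$-$\gamma$-positive} (of type $A$ or $B$) if it has an expansion of the form \eqref{HJZ-A} or \eqref{HJZ-B} with coefficients in $\N[q]$. Such expansions were studied by Dilks \cite{Dil} and by Krattenthaler and Wachs; see \cite{Tev,Zeng} for recent results on $q$-Narayana polynomials. Ding, Wang and Yan \cite{DWY} interpreted $a_{n,k}(q)$ and $b_{n,k}(q)$ by means of increasing binary trees. In particular, they showed that
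\[
d_{n,k}(q)=a_{n,k}(q)/(-q;q)_{k-1}
\]
enumerates the Andr\'e trees on $[n]$ with $k$ leaves by a statistic $\alpha$.

At $q=1$, much more than Theorem~\ref{thm-HJZ} is known. The enriched $P$-partitions of Stembridge \cite{Ste} give $\gamma$-positivity for each Schur $P$-function, and the left enriched $P$-partitions of Petersen \cite{Pet} play the same role in type $B$. Gessel and Zhuang \cite[Conjecture 7.2]{GZ} conjectured that descents are $\gamma$-positive on the permutations whose inverse has a given number of peaks. Tang and Yan \cite{TY} and Ge and Lin \cite{GL} proved this. Ge and Lin also allowed the peak set to be prescribed, using a group action on the markings of each shifted tableau.

Arguments of this kind do not survive the introduction of $q$. For instance, the markings of the shifted tableau with rows $123$ and $45$ contribute
\[
t(q^2+q^3)(1+tq)(1+tq^4)=(q^2+q^3)\bigl(t(-tq^2;q)_2+q(1-q)(1-q^2)\,t^2\bigr),
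\]
which is not $q$-$\gamma$-positive. Our aim is to prove that these negative terms always cancel within each shape, and that the corresponding statement holds in type $B$. We do so by constructing graded representations whose multiplicities give the $q$-$\gamma$-coefficients. Theorem~\ref{thm-HJZ} is recovered by taking dimensions.

\section{Main results}

We follow \cite{Mac} for symmetric functions. Let $\Lambda$ be their algebra over $\mathbb Q$, with the Hall inner product $\langle\,,\rangle$. The odd power sums generate a subalgebra $\Gamma$, with bases $P_\lambda$ and $Q_\lambda=2^{\ell(\lambda)}P_\lambda$ indexed by strict partitions. For two alphabets $X$ and $Y$, let $f\mapsto f(X\mid Y)$ be the algebra map with
$\sum_m h_m(X\mid Y)u^m=\prod_{y\in Y}(1+yu)/\prod_{x\in X}(1-xu)$.
For $f\in\Lambda$ homogeneous of degree $n$, define
\begin{align*}
A_f(t,q)&=(t;q)_{n+1}\sum_{m\ge0}f(1,q,\dots,q^m)\,t^m,\\
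B_f(t,q)&=(t;q^2)_{n+1}\sum_{m\ge0}f(1,q^2,\dots,q^{2m}\mid q,q^3,\dots,q^{2m-1})\,t^m.
\end{align*}

For a graded $\SS_n$-module $V$, write $\ch\,V$ for its Frobenius characteristic, with $q$ recording the degree. The {\em Sergeev algebra} $\mathfrak H_n$ is the semidirect product of $\SS_n$ with the complex Clifford superalgebra on $n$ odd generators, which $\SS_n$ permutes. We use one classical fact about it (see \cite[Section 3]{WW}). Its simple supermodules $D^\lambda$ are indexed by the strict partitions of $n$, and as $\SS_n$-modules they satisfy
\begin{equation}\label{eq-Sergeev}
\ch\,D^\lambda=2^{-\lfloor\ell(\lambda)/2\rfloor}Q_\lambda .
\end{equation}

Our two main theorems are the following.

\begin{theorem}\label{thm-A}
For every strict partition $\lambda$ of $n\ge1$, there are $d_{\lambda,k}(q)\in\N[q]$ such that
\[
A_{P_\lambda}(t,q)=\sum_{k=1}^{\lfloor(n+1)/2\rfloor}(-q;q)_{k-1}\,d_{\lambda,k}(q)\,t^{k-1}(-tq^k;q)_{n+1-2k}.
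\]
Moreover, $\sum_\lambda d_{\lambda,k}(q)Q_\lambda=\ch\,\D^A_{n,k}$ for a finite-dimensional graded $\mathfrak H_n$-supermodule $\D^A_{n,k}$, whose Hilbert series is $2^nd_{n,k}(q)$.
\end{theorem}

\begin{theorem}\label{thm-B}
For every partition $\lambda$ of $n\ge1$, there are $c_{\lambda,k}(q)\in\N[q]$ such that
\[
B_{s_\lambda}(t,q)=\sum_{k=0}^{\lfloor n/2\rfloor}(-q;q^2)_{k}\,c_{\lambda,k}(q)\,t^{k}(-tq^{2k+1};q^2)_{n-2k}.
\]
Moreover, $\sum_\lambda c_{\lambda,k}(q)s_\lambda=\ch\,\D^B_{n,k}$ for a finite-dimensional graded $\SS_n$-module $\D^B_{n,k}$, whose Hilbert series is $b_{n,k}(q)/(-q;q^2)_k$.
\end{theorem}

\begin{example}
For $n=5$ we have $\ch\,\D^A_{5,1}=Q_5$ and
\[
\ch\,\D^A_{5,2}=(q+q^2+q^3)Q_{41}+q^2Q_{32},\qquad \ch\,\D^A_{5,3}=(q^3+q^4)Q_{32}.
\]
Since $p_1^5=P_5+3P_{41}+2P_{32}$, this refines $d_{5,2}(q)=3q+5q^2+3q^3$ and $d_{5,3}(q)=2q^3+2q^4$. In type $B$, we have $\ch\,\D^B_{3,1}=(q+q^2+q^3+q^4)s_{21}+(q^2+q^3)s_{111}$.
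\end{example}

To pass to permutations, let $F_{n,S}$ be the fundamental quasisymmetric function. It is the sum of $x_{i_1}\cdots x_{i_n}$ over $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in S$. For a multiset $\A$ of elements of $\SS_n$, put $F_\A=\sum_{\pi\in\A}F_{n,\Des(\pi)}$. We call $\A$ {\em Schur-positive} (resp., {\em Schur $P$-positive}) if $F_\A$ is a nonnegative integer combination of the $s_\lambda$ (resp., the $P_\lambda$). A {\em signing} of $\pi$ is a signed permutation $\sigma$ with $|\sigma_i|=\pi_i$ for all $i$.

\begin{corollary}\label{cor-sets}
If $\A$ is Schur $P$-positive, then $\sum_{\pi\in\A}t^{\des(\pi)}q^{\maj(\pi)}$ is $q$-$\gamma$-positive of type $A$. If $\A$ is Schur-positive, then the sum of $t^{\des_B(\sigma)}q^{\fmaj(\sigma)}$ over all signings of the elements of $\A$ is $q$-$\gamma$-positive of type $B$.
\end{corollary}

The first assertion covers each shifted Knuth class \cite{Sag}. As only descent sets matter, it also covers the standard tableaux of each staircase skew shape \cite{AS} and the reduced words of the longest permutation \cite{Sta}. The second covers each Knuth class and each conjugacy class \cite{GR}.

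For two families the coefficients have a direct combinatorial meaning. The {\em peak set} of a word $\omega$ over a totally ordered alphabet is $\Pk(\omega)=\{j\mid \omega_{j-1}\le\omega_j>\omega_{j+1}\}$. An {\em Andr\'e tree} is an increasing binary tree in which the smallest child of each internal node is a right child. Let $\mathcal{AT}_{n,k}$ be the set of those on $[n]$ with $k$ leaves.

\begin{definition}[Codes of type $A$]
The {\em code} of $T\in\mathcal{AT}_{n,k}$ is a word $\omega(T)=\omega_1\cdots\omega_n$ over the alphabet
\[
\mathsf b_0<\mathsf b_1<\mathsf b_2<\cdots<\mathsf a_0<\mathsf a_1<\mathsf a_2<\cdots .
\]
Set $\omega_1=\mathsf b_0$, with weight $0$. For $j\ge2$, consider the subtree on $[j-1]$, and let $K$ be its number of leaves.
\begin{itemize}
\item If $j$ is attached to its $(i+1)$-th smallest leaf, then $\omega_j=\mathsf a_i$, with weight $i$.
\item If $j$ is attached to its $(i+1)$-th largest node having one child, then $\omega_j=\mathsf b_i$, with weight $K+i$.
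\end{itemize}
The total weight is the statistic $\alpha(T)$ of \cite{DWY}.
\end{definition}

\begin{theorem}\label{thm-peak}
For $n\ge1$ and $I\subseteq\{2,\dots,n-1\}$, we have
\[
\sum_{\substack{\pi\in\SS_n\\ \Pk(\pi^{-1})=I}}t^{\des(\pi)}q^{\maj(\pi)}
=\sum_{k\ge1}\Bigl(\sum_{\substack{T\in\mathcal{AT}_{n,k}\\ \Pk(\omega(T))=I}}q^{\alpha(T)}\Bigr)(-q;q)_{k-1}\,t^{k-1}(-tq^k;q)_{n+1-2k}.
\]
\end{theorem}

Setting $q=1$ gives \cite[Theorem 1.4]{GL}, and summing over $I$ gives the formula of \cite{DWY} for $d_{n,k}(q)$.

\begin{definition}[Codes of type $B$]
A word $\omega$ in the letters $\mathsf a_i,\mathsf b_i$ is a {\em code of type $B$} if each of its letters obeys the following rule. Suppose the letter is preceded by $a$ letters $\mathsf a$ and $b$ letters $\mathsf b$. Then it is either $\mathsf a_i$ with $0\le i\le2b$, of weight $i$, or $\mathsf b_i$ with $0\le i<2(a-b)$, of weight $2b+1+i$. Write $\mathrm{wt}(\omega)$ for the total weight, and $\mathcal C_{n,k}$ for the set of codes of length $n$ with $k$ letters $\mathsf b$. Order the letters by
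\[
\cdots<\mathsf a_3<\mathsf a_1<\cdots<\mathsf b_3<\mathsf b_1<\mathsf b_0<\mathsf b_2<\cdots<\mathsf a_0<\mathsf a_2<\cdots .
\]
We put $j\in\Des(\omega)$ if $\omega_j>\omega_{j+1}$, or if $\omega_j=\omega_{j+1}$ has an odd subscript.
\end{definition}

\begin{theorem}\label{thm-des}
For $n\ge1$ and $S\subseteq[n-1]$, the sum of $t^{\des_B(\sigma)}q^{\fmaj(\sigma)}$ over all signings of the permutations $\pi\in\SS_n$ with $\Des(\pi^{-1})=S$ equals
\[
\sum_{k\ge0}\Bigl(\sum_{\substack{\omega\in\mathcal C_{n,k}\\ \Des(\omega)=S}}q^{\mathrm{wt}(\omega)}\Bigr)(-q;q^2)_k\,t^k(-tq^{2k+1};q^2)_{n-2k}.
\]
\end{theorem}

\begin{remark}
In Theorem~\ref{thm-A}, one cannot replace $P_\lambda$ by a Schur function of self-conjugate shape. For $f=s_{333}$, the last coefficient of $A_f$ in the basis \eqref{HJZ-A} is $q^{15}(1-q+q^2)(1+q^4)$. The involutions of $\SS_n$ are not Schur $P$-positive in general, so we do not settle Dilks's conjecture that they are $q$-$\gamma$-positive of type $A$ (see \cite{Dil,Wang}). Nor do we have a positive combinatorial rule for the individual polynomials $d_{\lambda,k}(q)$ and $c_{\lambda,k}(q)$.
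\end{remark}

In Section~3 we express the coefficients through four operators. Section~4 introduces the modules that realize these operators. In Section~5 we assemble the modules into a complex, compute its homology, and prove Theorems~\ref{thm-A} and~\ref{thm-B} and Corollary~\ref{cor-sets}. Theorems~\ref{thm-peak} and~\ref{thm-des} are proved in Section~6.

\section{Four operators for the $q$-$\gamma$-expansion}

We treat both types at once by fixing $\kappa\in\{0,\frac12\}$. Type $A$ is the case $\kappa=0$. Type $B$ is the case $\kappa=\frac12$, with $q$ replaced by $q^2$ at the end. Scalars in this section lie in $\mathbb Q((q^{1/2}))$.

Let $\mathcal V$ be the algebra generated by $v_1,v_2,v_3,v_4$, with $v_{c+1}v_c=qv_cv_{c+1}$ for $c=1,2,3$ and with all other pairs commuting. The monomials $v^{\ba}=v_1^{a_1}v_2^{a_2}v_3^{a_3}v_4^{a_4}$, $\ba\in\N^4$, form a basis, and
\begin{equation}\label{eq-product}
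v^{\ba}v^{\mathbf b}=q^{a_2b_1+a_3b_2+a_4b_3}\,v^{\ba+\mathbf b}.
\end{equation}
Algebras of this kind, and manipulations of $q$-exponentials in them, are familiar from the work of Faddeev and Volkov \cite{FV}. Put $\e(x)=\sum_j x^j/(q;q)_j=1/(x;q)_\infty$. Then $\e(qx)=(1-x)\e(x)$, and $\e(x)\e(x')=\e(x+x')$ whenever $x'x=qxx'$. Define
\[
L(y)=\e(yv_1)\e(yv_2)\e(yv_3)\e(yv_4)=\sum_{m\ge0}L_my^m,\qquad
L_m=\sum_{|\ba|=m}\frac{v^{\ba}}{\prod_c(q;q)_{a_c}}.
\]
Set $J_1=v_1+v_2+v_3+v_4$ and $J_2=v_1v_3+v_1v_4+v_2v_4$.

\begin{lemma}\label{lem-L}
We have $L(qy)=(1-yJ_1+y^2J_2)L(y)$.
\end{lemma}

\begin{proof}
Compare the coefficients of $y^{|\ba|}v^{\ba}/\prod_c(q;q)_{a_c}$, and write $z_c=q^{a_c}$. The left side gives $z_1z_2z_3z_4$. By \eqref{eq-product}, the right side gives
\begin{multline*}
1-(1-z_1)-z_1(1-z_2)-z_2(1-z_3)-z_3(1-z_4)\\
+(1-z_1)z_2(1-z_3)+(1-z_1z_2)z_3(1-z_4),
\end{multline*}
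which is the same.
\end{proof}

Let $\mathcal U$ have a basis of symbols $|K,N\rangle$, where $K\in\kappa+\N$, $N\in\mathbb Z$ and $N+2K\ge1$. Give $|K,N\rangle$ the degree $N+2K-1$. The rules
\begin{align*}
v_1|K,N\rangle&=|K,N+1\rangle,& v_2|K,N\rangle&=-q^{K+N}|K+1,N-1\rangle,\\
v_4|K,N\rangle&=-q^K|K,N+1\rangle,& v_3|K,N\rangle&=q^{K}|K+1,N-1\rangle
\end{align*}
make $\mathcal U$ a $\mathcal V$-module on which each $v_c$ has degree one. They give
\begin{align}
J_1|K,N\rangle&=(1-q^K)|K,N+1\rangle+q^K(1-q^N)|K+1,N-1\rangle,\label{eq-J1}\\
J_2|K,N\rangle&=-q^K|K,N+2\rangle+q^K(1+q^{K+N+1})|K+1,N\rangle.\label{eq-J2}
\end{align}
So $J_1$ and $J_2$ preserve the span $\mathcal U^+$ of the symbols with $N\ge0$. By Lemma~\ref{lem-L}, so does every $L_m$. We also record that
\begin{equation}\label{eq-monomial}
v^{\ba}|K,N\rangle=(-1)^{a_2+a_4}q^{\nu_{K,N}(\ba)}\,|K+a_2+a_3,\;N+a_1-a_2-a_3+a_4\rangle,
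\end{equation}
where $\nu_{K,N}(\ba)=K(a_3+a_4)+\binom{a_3}2+a_2(K+N+a_4)$.

Define a linear map $\Phi$ from $\mathcal U$ to series in $t^{1/2}$ by
\[
\Phi|K,N\rangle=(-q^\kappa;q)_{K-\kappa}\,\frac{t^K(-tq^K;q)_N}{(t;q)_{N+2K}}.
\]
Comparing lowest powers of $t$ shows that $\Phi$ is injective in each degree. Let $\tau$ be the substitution $t\mapsto qt$.

\begin{lemma}\label{lem-Phi}
We have $\Phi J_1=(1-\tau)\Phi$ and $\Phi J_2=-\tau\Phi$. Consequently,
$\Phi L(y)=\e(y)\e(-y\tau)\Phi$.
\end{lemma}

\begin{proof}
Use \eqref{eq-J1} and \eqref{eq-J2} and cancel common factors. The first two claims become the identities
\begin{multline*}
(1+tq^K)(1-tq^{N+2K})-q^K(1-t)(1+tq^{K+N})\\
=(1-q^K)(1+tq^K)(1+tq^{K+N})+tq^K(1+q^K)(1-q^N)
\end{multline*}
and
\[
(1-t)(1-tq^{N+2K+1})=(1+tq^K)(1+tq^{K+N+1})-t(1+q^K)(1+q^{K+N+1}).
\]
The last claim follows from Lemma~\ref{lem-L}, because $1-y(1-\tau)-y^2\tau=(1-y)(1+y\tau)$.
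\end{proof}

In particular the $L_m$ commute on $\mathcal U$, so $h_m\mapsto L_m$ defines an algebra map $\zeta$ from $\Lambda$ to the operators on $\mathcal U$. Let $\vartheta$ be the algebra map $p_m\mapsto(1-(-q^\kappa)^m)p_m$. It is self-adjoint, and its image is $\Gamma$ when $\kappa=0$. We have
\begin{equation}\label{eq-W}
W(y):=\sum_{m\ge0}\zeta(\vartheta h_m)y^m=L(y)L(-q^\kappa y)^{-1}.
\end{equation}
Our initial vector is $|o\rangle=|\kappa,1-2\kappa\rangle$.

\begin{lemma}\label{lem-spec}
Let $f\in\Lambda$ be homogeneous of degree $n\ge1$. Then
\[
(t;q)_{n+1}\,\Phi\,\zeta(\vartheta f)|o\rangle=
\begin{cases}
2t\,A_{\vartheta f}(t,q)&\text{if }\kappa=0,\\
t^{1/2}B_f(t,q^{1/2})&\text{if }\kappa=\frac12.
\end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-Phi}, the operator corresponding to $W(y)$ multiplies $t^j$, for $j\in\kappa+\N$, by
\[
\frac{(-q^\kappa y;q)_\infty\,(q^{j+\kappa}y;q)_\infty}{(y;q)_\infty\,(-q^jy;q)_\infty}
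=\frac{(-q^\kappa y;q)_{j-\kappa}}{(y;q)_{j+\kappa}}.
\]
Hence the operator corresponding to $\zeta(\vartheta f)$ multiplies $t^j$ by
\[
f(1,q,\dots,q^{j+\kappa-1}\mid q^\kappa,q^{\kappa+1},\dots,q^{j-1}).
\]
For $\kappa=0$ this is $(\vartheta f)(1,q,\dots,q^{j-1})$, which vanishes at $j=0$. Finally, $\Phi|o\rangle$ equals $1+2\sum_{j\ge1}t^j$ for $\kappa=0$, and $\sum_{m\ge0}t^{m+1/2}$ for $\kappa=\frac12$.
\end{proof}

It remains to understand the coordinates of $\zeta(\vartheta f)|o\rangle$. We shall turn the sign in \eqref{eq-monomial} into a homological degree.

\section{Modules of functions on words}

Let $R_n=\C[x_1,\dots,x_n]$. For $w\in[4]^n$, let $w^{i\to c}$ be $w$ with its $i$-th letter changed to $c$, and put
\[
\Pi^w_c(z)=\prod_{i:\,w_i=c}(z-x_i),\qquad \Pi_5^w=1 .
\]
Two words $w,w'$ are {\em adjacent at $\{i,j\}$} if $|w_i-w_j|=1$ and $w'$ arises from $w$ by exchanging these two letters. In that case $\Pi_c^w=\Pi_c^{w'}$ on the hyperplane $x_i=x_j$, for every $c$.

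\begin{definition}
Let $M_n$ be the $R_n$-module of functions $f\colon[4]^n\to R_n$ such that
\[
f(w)\equiv f(w')\pmod{x_i-x_j}\qquad\text{whenever $w,w'$ are adjacent at $\{i,j\}$}.
\]
The group $\SS_n$ acts by $(\sigma f)(w)=\sigma\bigl(f(w\circ\sigma)\bigr)$, where $\sigma x_i=x_{\sigma(i)}$.
\end{definition}

We have $M_n=\bigoplus_{|\ba|=n}M_\ba$, where $M_\ba$ consists of the functions supported on words with $a_c$ letters $c$ for each $c$. Congruences of this form describe the equivariant cohomology of Hessenberg varieties \cite{GKM,Tym}, and the action is Tymoczko's. Lemma~\ref{lem-char} below is in essence a case of the theorem of Brosnan and Chow \cite{BC} and Guay-Paquet \cite{GP}, and its proof is modeled on the latter. We need no geometry, and give all the arguments.

\begin{lemma}\label{lem-sum}
Fix $c\in[4]$. Suppose that polynomials $\varphi(w,i)$ are given for all pairs with $w_i=c$, and that
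\begin{itemize}
\item[(a)] $\varphi(w,i)\equiv\varphi(w,j)\pmod{x_i-x_j}$ whenever $w_i=w_j=c$;
\item[(b)] $\varphi(w,i)\equiv\varphi(w',i')\pmod{x_j-x_l}$ whenever $w,w'$ are adjacent at $\{j,l\}$, where $i'$ is the image of $i$ under the transposition $(j\;l)$.
\end{itemize}
Then $w\mapsto\sum_{i:\,w_i=c}\varphi(w,i)/(\Pi^w_c)'(x_i)$ belongs to $M_n$.
\end{lemma}

\begin{proof}
The sum has at most simple poles, along $x_i=x_j$ with $w_i=w_j=c$, and these cancel by (a). If $w,w'$ are adjacent at $\{j,l\}$, no denominator vanishes identically on $x_j=x_l$. On this hyperplane the two sums agree term by term, by (b).
\end{proof}

Now single out the last position. Write $z=x_n$ and $f_c(u)=f(u_1,\dots,u_{n-1},c)$. A function $f$ lies in $M_n$ if and only if all $f_c$ lie in $M_{n-1}[z]$ and
\begin{equation}\label{eq-glue}
f_{c-1}(u)\big|_{z=x_i}=f_c(u^{i\to c-1})\big|_{z=x_i}\qquad\text{whenever }u_i=c\ge2.
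\end{equation}
Let $G_c=\{f\in M_n\mid f_b=0\text{ for }b>c\}$. From now on $\Pi_c$, without a superscript, denotes the function $u\mapsto\Pi_c^u(z)$.

\begin{lemma}\label{lem-filtration}
For $c\in[4]$, the map $f\mapsto f_c/\Pi_{c+1}$ is an isomorphism $G_c/G_{c-1}\to M_{n-1}[z]$.
\end{lemma}

\begin{proof}
If $f\in G_c$, then $\Pi_{c+1}$ divides $f_c$ by \eqref{eq-glue}. The quotient lies in $M_{n-1}[z]$, since the values of $\Pi_{c+1}$ at adjacent words are equal and nonzero on the relevant hyperplane. Injectivity is clear.

For surjectivity, take $g\in M_{n-1}[z]$, and start with $f_c=\Pi_{c+1}g$ and $f_b=0$ for $b>c$. It suffices to show that whenever $f_b,\dots,f_4$ satisfy all the conditions involving only them, a suitable $f_{b-1}$ exists. For $u_i=b$, put $\varphi(u,i)=f_b(u^{i\to b-1})|_{z=x_i}$, and interpolate:
\[
f_{b-1}(u)=\sum_{i:\,u_i=b}\frac{\varphi(u,i)}{(\Pi^u_b)'(x_i)}\cdot\frac{\Pi^u_b(z)}{z-x_i}.
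\]
Then \eqref{eq-glue} holds. The coefficients of $\Pi_b^u(z)/(z-x_i)$ satisfy (a) and (b) of Lemma~\ref{lem-sum}, so we need only check these conditions for $\varphi$.

Condition (a) holds because $f_b\in M_{n-1}[z]$, and so does (b) for exchanges that avoid $i$. Consider the exchange of $i$ with $l$. If $u_l=b-1$, both sides of (b) evaluate $f_b$ at the same word. If $u_l=b+1$, list the letters in positions $(i,l,n)$. On $x_i=x_l=z$, the conditions already imposed identify the values of $f$ at
\[
(b-1,b+1,b),\quad(b-1,b,b+1),\quad(b,b-1,b+1),\quad(b+1,b-1,b).
\]
The first and the last of these are the two sides of (b).
\end{proof}

\begin{lemma}\label{lem-char}
For $f\in\Lambda$ homogeneous of degree $n$, the element $\sum_{|\ba|=n}\langle\ch\,M_\ba,f\rangle\,v^\ba$ acts on $\mathcal U$ as $\zeta(f)$.
\end{lemma}

\begin{proof}
It suffices to prove, for every composition $\mu=(\mu_1,\dots,\mu_l)$ of $n$, that
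\begin{equation}\label{eq-invariants}
\sum_{|\ba|=n}\Hilb\bigl(M_\ba^{\SS_\mu}\bigr)v^\ba=L_{\mu_1}\cdots L_{\mu_l}.
\end{equation}
For $\mu=(1^n)$ this follows from Lemma~\ref{lem-filtration} and \eqref{eq-product}. Next let $\mu=(n)$. An $\SS_n$-invariant function satisfies the congruences automatically. It is determined by its value at the sorted word, which is an arbitrary $\SS_{a_1}\times\dots\times\SS_{a_4}$-invariant polynomial. This gives $L_n$.

In general, cut $[n]$ into consecutive blocks $I_1,\dots,I_l$ of sizes $\mu_1,\dots,\mu_l$, and put $\mathrm{ht}(w)=\sum_p p\sum_{i\in I_p}w_i$. Filter $M_n$ by the $\SS_\mu$-stable subspaces of functions that vanish on all words with $\mathrm{ht}(w)>h$. Let $\Delta_w$ be the product of $x_i-x_j$ over the pairs with $i$ in an earlier block than $j$ and $w_i=w_j+1$. Exchanging such a pair increases $\mathrm{ht}$. So if $f$ lies in the $h$-th subspace and $\mathrm{ht}(w)=h$, then $\Delta_w$ divides $f(w)$. The quotients satisfy the congruences within each block. We obtain an $\SS_\mu$-equivariant injection
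\[
\mathrm{gr}\,M_n\longrightarrow M_{\mu_1}\otimes\dots\otimes M_{\mu_l}.
\]
On the part where the blocks have contents $\ba^1,\dots,\ba^l$, it lowers degrees by $\deg\Delta_w$. By \eqref{eq-product},
$v^{\ba^1}\cdots v^{\ba^l}=q^{\deg\Delta_w}v^{\ba^1+\dots+\ba^l}$.
Thus, after this shift, both sides have the Hilbert series $L_1^n$, and the injection is an isomorphism. Taking $\SS_\mu$-invariants gives \eqref{eq-invariants}.
\end{proof}

\section{A complex for the $q$-$\gamma$-coefficients}

\subsection{The construction}

Let $E_n$ be the exterior algebra on $\theta_1,\dots,\theta_n$. The generators have degree $\kappa$ and are permuted by $\SS_n$. Let $\iota_i$ be the left derivative with respect to $\theta_i$. The operators $\eta_i=\theta_i+x_i^{2\kappa}\iota_i$ on $R_n\otimes E_n$ have degree $\kappa$ and satisfy
\begin{equation}\label{eq-eta}
\eta_i^2=x_i^{2\kappa},\qquad \eta_i\eta_j=-\eta_j\eta_i\quad(i\ne j).
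\end{equation}
For functions $\beta(x)$ and $\rho(x)$ of one variable, and $f\in M_n\otimes E_n$, define
\begin{align*}
(\partial[\beta]f)(w)&=\sum_{i:\,w_i=3}\frac{\beta(x_i)\,\Pi_4^w(x_i)}{(\Pi_3^w)'(x_i)}\,f(w^{i\to2}),\\
(\delta[\rho]f)(w)&=\sum_{i:\,w_i=1}\rho(x_i)\,\Pi_2^w(x_i)\,\eta_if(w^{i\to4}).
\end{align*}

\begin{lemma}\label{lem-d}
For polynomials $\beta$ and $\rho$, the operators $\partial=\partial[\beta]$ and $\delta=\delta[\rho]$ preserve $M_n\otimes E_n$. They are $R_n$-linear and $\SS_n$-equivariant, and $\partial^2=\delta^2=\partial\delta+\delta\partial=0$.
\end{lemma}

\begin{proof}
For $\partial$, apply Lemma~\ref{lem-sum} with $c=3$ and $\varphi(w,i)=\beta(x_i)\Pi^w_4(x_i)f(w^{i\to2})$. Only condition (b) for an exchange of $i$ with some $l$ needs comment. If $w_l=2$, both sides evaluate $f$ at the same word. If $w_l=4$, both sides vanish on $x_i=x_l$.

For $\delta$, each summand satisfies the congruences by itself. This is clear for exchanges that avoid $i$. For the exchange of $w_i=1$ with $w_l=2$, one value is divisible by $x_i-x_l$ and the other is zero.

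Linearity and equivariance are evident. In each of the three relations, the terms that change two given positions $i$ and $j$ cancel in pairs. For $\delta^2$ this follows from \eqref{eq-eta}. For $\partial^2$ and for $\partial\delta+\delta\partial$, the two terms are a common factor times $x_i-x_j$ and $x_j-x_i$.
\end{proof}

For $r,s\in\N$, let $C^n(r,s)$ be $M_n\otimes E_n$ with the differential
\[
d=\partial[x^s]+\delta[x^r].
\]
We place $M_\ba\otimes E_n$ in homological degree $a_2+a_4$, and raise its internal degree by $\nu(\ba)$, where $\nu=\nu_{r+\kappa,s}$. On $M_\ba\otimes E_n$, the operator $\partial[x^s]$ raises the original degree by $s+a_4-a_3$, and $\delta[x^r]$ raises it by $r+\kappa+a_2$. In each case $\nu$ drops by the same amount. So $d$ preserves the internal degree and lowers the homological degree by one. It also preserves $a_2+a_3$.

Changing the sign of $\partial$ or of $\delta$ gives an isomorphic complex, via multiplication by $(-1)^{a_2}$ or $(-1)^{a_4}$.

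\subsection{The homology}

\begin{lemma}\label{lem-H0}
The space $H_0(C^n(r,s))$ is finite-dimensional.
\end{lemma}

\begin{proof}
The term $C_0$ consists of all functions $\{1,3\}^n\to R_n\otimes E_n$. Define operators on it by
\[
(U_mf)(w)=\sum_{i:\,w_i=3}x_i^mf(w^{i\to1}),\qquad
(Vf)(w)=\sum_{i:\,w_i=1}x_i^r\eta_if(w^{i\to3}).
\]
We claim that $Vf$, and $U_mf$ for $m\ge s$, are boundaries. Let $g$ be supported on the words with no $4$ and a single $2$, in position $i$ say, with
$g(w)=x_i^{m-s}\Pi_3^w(x_i)f(w^{i\to1})$.
Let $g'$ be supported on the words with no $2$ and a single $4$, in position $i$, with $g'(w)=f(w^{i\to3})$. Both satisfy the congruences, and $dg=U_mf$, $dg'=Vf$.

Hence the image of $X_m=U_mV-VU_m$ consists of boundaries. The terms that change two different positions cancel, so
\[
(X_mf)(w)=\Bigl(\sum_{i:\,w_i=3}x_i^{m+r}\eta_i-\sum_{i:\,w_i=1}x_i^{m+r}\eta_i\Bigr)f(w).
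\]
By \eqref{eq-eta}, we get $X_mX_{m'}+X_{m'}X_m=2\sum_ix_i^{m+m'+2r+2\kappa}$. Thus the finitely generated $R_n$-module $H_0$ is annihilated by all power sums of large degree. By the Vandermonde determinant, their only common zero is the origin.
\end{proof}

\begin{theorem}\label{thm-exact}
For all $n,r,s\ge0$ and $j>0$, we have $H_j(C^n(r,s))=0$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $r$ and $s$ at once. The case $n=0$ is trivial. Put $C=C^n(r,s)$, $z=x_n$ and $\bar M=M_{n-1}[z]\otimes E_n$, and write $G_c$ for $G_c\otimes E_n$. Let $\bar\partial$ and $\bar\delta$ be the operators for the first $n-1$ positions. The definition of $d$ gives
\begin{align*}
(df)_4&=\bar\partial[(x-z)x^s]f_4+\bar\delta[x^r]f_4,\\
(df)_3&=\bar\partial\Bigl[\frac{x^s}{x-z}\Bigr]f_3+\bar\delta[x^r]f_3+z^s\,\frac{\Pi_4}{\Pi_3}\,f_2,\\
(df)_2&=\bar\partial[x^s]f_2+\bar\delta[(x-z)x^r]f_2,\\
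(df)_1&=\bar\partial[x^s]f_1+\bar\delta[x^r]f_1+z^r\,\Pi_2\,\eta_nf_4.
\end{align*}
So $G_1\subseteq G_3\subseteq C$ are subcomplexes of graded $\C[z]$-modules. We identify their quotients by Lemma~\ref{lem-filtration}.

\medskip
\noindent{\bf Step 1: the complexes $G_1$ and $C/G_3$.}
Let $C^\sharp$ be $\bar M$ with the differential $\bar\partial[(x-z)x^s]+\bar\delta[x^r]$. Then $C/G_3$ is $C^\sharp$ with homological degrees raised by one. Since
$\bar\partial[x^s](\Pi_2g)=\Pi_2\,\bar\partial[(z-x)x^s]g$, and $\bar\delta$ commutes with $\Pi_2$, we also have $G_1\cong C^\sharp$.

The complex $C^\sharp/zC^\sharp$ is a sum of two copies of $C^{n-1}(r,s+1)$, one for each of $1$ and $\theta_n$. Apply the induction hypothesis to the long exact sequence for multiplication by $z$. For $j>0$, it shows that $z$ is surjective on $H_j(C^\sharp)$. This module is graded and bounded below, so it is zero. On $H=H_0(C^\sharp)$, multiplication by $z$ is injective, and its cokernel is finite-dimensional by Lemma~\ref{lem-H0}. Hence $H$ is a free $\C[z]$-module of finite rank.

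\medskip
\noindent{\bf Step 2: the complex $G_3/G_1$.}
For $f\in G_3$, write $f_3=\Pi_4g$ with $g\in\bar M$. Then
\[
\frac{(df)_3}{\Pi_4}=d^\flat g+z^s\xi,
\]
where
\[
d^\flat=\bar\partial\Bigl[\frac{x^s-z^s}{x-z}\Bigr]+\bar\delta[(z-x)x^r],\qquad
\xi=\frac{f_2}{\Pi_3}+\bar\partial\Bigl[\frac1{x-z}\Bigr]g .
\]
This equation shows that $z^s\xi\in\bar M$. The values of $\xi$, as rational functions of $z$, have no pole at $z=0$. Hence $\xi\in\bar M$. Therefore $f\mapsto g$ is a surjective map of complexes
\[
\psi\colon G_3/G_1\longrightarrow(\bar M/z^s\bar M,\,d^\flat).
\]
Its kernel contains $Z=G_2/G_1$, and $\ker\psi/Z\cong z^s\bar M$. If $f\in G_2$ and $f_2=\Pi_3g'$, then $(df)_3/\Pi_4=z^sg'$. So $d$ induces a bijection $Z\to\ker\psi/Z$. It follows that $\ker\psi=Z\oplus dZ$ is acyclic.

Now filter $\bar M/z^s\bar M$ by powers of $z$. Each of the $s$ successive quotients is a sum of two copies of $C^{n-1}(r+1,s-1)$, with the sign of $\bar\delta$ changed. By induction and Lemma~\ref{lem-H0}, the homology of $G_3/G_1$ is finite-dimensional and lies in degree $0$. (It is zero if $s=0$.)

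\medskip
\noindent{\bf Step 3: conclusion.}
By the first two steps, $H_j(G_3)=0$ for $j>0$, and $H_0(G_3)$ has the same rank over $\C[z]$ as $H$. The long exact sequence for $G_3\subseteq C$ gives $H_j(C)=0$ for $j\ge2$, together with an exact sequence
\[
0\longrightarrow H_1(C)\longrightarrow H\longrightarrow H_0(G_3)\longrightarrow H_0(C)\longrightarrow0 .
\]
By Lemma~\ref{lem-H0}, the module $H_0(C)$ has rank zero, and hence so does $H_1(C)$. But $H_1(C)$ is a submodule of the free module $H$, so it vanishes.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-A} and \ref{thm-B}}

Take $(r,s)=(0,1-2\kappa)$, which corresponds to the vector $|o\rangle$. Let $\D_{n,k}$ be the summand of $H_0(C^n(r,s))$ with $a_2+a_3=k$. It is a finite-dimensional graded $\SS_n$-module.

A permutation of cycle type $\mu$ has graded trace $\prod_i(1-(-q^\kappa)^{\mu_i})$ on $E_n$. So $\ch(M_\ba\otimes E_n)=\vartheta(\ch\,M_\ba)$. By Theorem~\ref{thm-exact},
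\[
\ch\,\D_{n,k}=\sum_{|\ba|=n,\ a_2+a_3=k}(-1)^{a_2+a_4}q^{\nu(\ba)}\,\vartheta(\ch\,M_\ba).
\]
Pair this with a homogeneous $f\in\Lambda$ of degree $n$, and use \eqref{eq-monomial} and Lemma~\ref{lem-char}. The result is
\begin{equation}\label{eq-key}
\zeta(\vartheta f)|o\rangle=\sum_{k\ge0}\langle\ch\,\D_{n,k},f\rangle\;|\kappa+k,\;n+1-2\kappa-2k\rangle .
\end{equation}
The left side lies in $\mathcal U^+$, so only the terms with $n+1-2\kappa-2k\ge0$ occur.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-B}.}
Let $\kappa=\frac12$, and let $\D^B_{n,k}$ be $\D_{n,k}$ with its degrees doubled. Apply $\Phi$ to \eqref{eq-key}, use Lemma~\ref{lem-spec}, and replace $q$ by $q^2$. This gives
\[
B_f(t,q)=\sum_{k=0}^{\lfloor n/2\rfloor}\langle\ch\,\D^B_{n,k},f\rangle\,(-q;q^2)_k\,t^k(-tq^{2k+1};q^2)_{n-2k}.
\]
For $f=s_\lambda$ the inner product is a graded multiplicity, so it lies in $\N[q]$. For $f=p_1^n$ it is the Hilbert series, and $B_f=B_n$ by \cite{CG}. \qed

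\medskip
\noindent{\bf Proof of Theorem \ref{thm-A}.}
Let $\kappa=0$ and $\D^A_{n,k}=\D_{n,k}$. The operators $\theta_i-\iota_i$ anticommute with every $\eta_j=\theta_j+\iota_j$. Hence the operators
\[
\varepsilon_i=\sqrt{-1}\,(-1)^{a_4}(\theta_i-\iota_i)
\]
commute with $d$. They square to $1$, anticommute with one another, and are permuted by $\SS_n$. Define parity as the exterior degree plus $a_4$. Then $d$ is even and the $\varepsilon_i$ are odd, so $\D^A_{n,k}$ is a graded $\mathfrak H_n$-supermodule. By \eqref{eq-Sergeev},
\[
\ch\,\D^A_{n,k}=\sum_\lambda d_{\lambda,k}(q)Q_\lambda\qquad\text{with }d_{\lambda,k}(q)\in\mathbb Q_{\ge0}[q].
\]

Let $f\in\Gamma$ satisfy $\vartheta f=P_\lambda$; it is obtained from $P_\lambda$ by $p_m\mapsto p_m/2$. The bases $Q_\mu$ and $P_\mu$ are dual for the form on $\Gamma$ in which the $p_\mu$ are orthogonal with squared norms $2^{-\ell(\mu)}z_\mu$ \cite[III.8]{Mac}. Hence $\langle Q_\mu,f\rangle$ is $1$ for $\mu=\lambda$ and $0$ otherwise. Now \eqref{eq-key} and Lemma~\ref{lem-spec} give
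\[
2t\,A_{P_\lambda}(t,q)=\sum_{k=0}^{\lfloor(n+1)/2\rfloor}d_{\lambda,k}(q)\,(-1;q)_k\,t^k(-tq^k;q)_{n+1-2k}.
\]
Setting $t=0$ shows that the term $k=0$ vanishes. As $(-1;q)_k=2(-q;q)_{k-1}$ for $k\ge1$, this is the required expansion.

The expansion is unitriangular in $t$, and $A_{P_\lambda}$ has integer coefficients. So $(-q;q)_{k-1}d_{\lambda,k}(q)\in\mathbb Z[q]$. Since $(-q;q)_{k-1}$ is monic, $d_{\lambda,k}(q)\in\N[q]$. Finally, take $f=p_1^n$ in \eqref{eq-key}. Then $A_{\vartheta f}=2^nA_n$ by \cite{Car}, which gives the Hilbert series. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor-sets}.}
It suffices to show that the two sums equal $A_{F_\A}$ and $B_{F_\A}$ whenever $F_\A$ is symmetric. For $S\subseteq\{0,\dots,n-1\}$, consider the sequences $m=m_0\ge m_1\ge\dots\ge m_n\ge0$ with $m_i>m_{i+1}$ for $i\in S$. Passing to successive differences gives
\begin{equation}\label{eq-sequences}
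\sum t^{m}q^{m_1+\dots+m_n}=\frac{\prod_{i\in S}tq^i}{(t;q)_{n+1}}.
\end{equation}
For $S=\Des(\pi)$ the left side is $\sum_mF_{n,S}(q^m,\dots,q,1)t^m$. This settles type $A$.

For type $B$, use the alphabet $0<\bar1<1<\dots<\bar m<m$. Give the letter $j$ the weight $q^{2(m-j)}$ and the letter $\bar\jmath$ the weight $q^{2(m-j)+1}$. By the superization formula \cite[Section 2.4]{HHLRU},
\[
F_\A(1,q^2,\dots,q^{2m}\mid q,q^3,\dots,q^{2m-1})
\]
is the total weight of the following pairs $(\pi,u)$. Here $\pi\in\A$, and $u$ is a weakly increasing word of length $n$ such that, whenever $u_i=u_{i+1}$, this letter is barred if and only if $i\in\Des(\pi)$.

Let $\sigma$ be the signing of $\pi$ that is negative at the barred positions, and let $m_i=m-|u_i|$. The conditions on $u$ say exactly that $m_0\ge\dots\ge m_n\ge0$, with $m_i>m_{i+1}$ whenever $\sigma_i>\sigma_{i+1}$, including $i=0$. By \eqref{eq-sequences} with $q^2$ in place of $q$, each $\sigma$ contributes $t^{\des_B(\sigma)}q^{\fmaj(\sigma)}/(t;q^2)_{n+1}$. \qed

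\section{Combinatorial interpretations of the coefficients}

Theorems~\ref{thm-peak} and~\ref{thm-des} come from a factorization of the operator \eqref{eq-W} into four series with nonnegative entries on $\mathcal U^+$. Put $v_{23}=v_2+v_3$ and $y'=-q^\kappa y$.

\begin{lemma}\label{lem-factor}
We have
\[
W(y)=\bigl[\e(yv_1)\e(y'v_4)^{-1}\bigr]\cdot\e(yv_{23})\cdot\e(y'v_{23})^{-1}\cdot\bigl[\e(yv_4)\e(y'v_1)^{-1}\bigr].
\]
\end{lemma}

\begin{proof}
Since $L(y)=\e(yv_1)\e(yv_{23})\e(yv_4)$, the claim is equivalent to
\begin{equation}\label{eq-YB}
\e(y'v_4)\,\e(yv_{23})\e(yv_4)\,\e(y'v_4)^{-1}=\e(yv_{23})\;\e(y'v_{23})^{-1}\e(yv_4)\e(y'v_{23}).
\end{equation}
Conjugation by $\e(y'v_4)$ fixes $v_2$ and $v_4$, and sends $v_3$ to $v_3-y'v_3v_4$. As $\e(yv_{23})\e(yv_4)=\e(yv_2)\e(y(v_3+v_4))$, the left side of \eqref{eq-YB} is
\[
\e(yv_2)\,\e\bigl(y(v_3+v_4-y'v_3v_4)\bigr).
\]
On the other hand, $\e(y'v_{23})^{-1}v_4\,\e(y'v_{23})=v_4-y'v_3v_4$. Call this element $v$. The right side is $\e(yv_2)\e(yv_3)\e(yv)$, and $vv_3=qv_3v$. So the two sides agree.
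\end{proof}

We now read off how the four factors act on $|K,N\rangle$ with $N\ge0$. The first acts as $1/(yv_1;q)_{K+\kappa}$, and the last as $(-q^\kappa yv_1;q)_{K-\kappa}$. The coefficients of $y^j$ in the second and third factors send $|K,N\rangle$ to $q^{jK+\binom j2}|K+j,N-j\rangle$ times, respectively,
\begin{equation}\label{eq-binomials}
{N\brack j}_q=\sum_{0\le i_1\le\dots\le i_j\le N-j}q^{i_1+\dots+i_j},\qquad
q^{\kappa j+\binom j2}{N\brack j}_q=\sum_{N>i_1>\dots>i_j\ge0}q^{(i_1+\kappa)+\dots+(i_j+\kappa)}.
\end{equation}
Below, a word $\omega_1\cdots\omega_n$ in operators acts with $\omega_1$ first. We also use the standard consequence of standardization that
\begin{equation}\label{eq-ribbon}
\sum_{\Des(\pi^{-1})=S}F_{n,\Des(\pi)}=\sum_{\Des(u)=S}x_{u_1}\cdots x_{u_n},
\end{equation}
where $u$ runs over words in the positive integers.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-peak}.}
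Let $\kappa=0$. Let the letters act on $\mathcal U^+$ by
\[
\mathsf a_i|K,N\rangle=q^i|K,N+1\rangle\quad(i<K),\qquad
\mathsf b_i|K,N\rangle=q^{K+i}|K+1,N-1\rangle\quad(i<N),
\]
and by zero otherwise. Think of $K$ as the number of leaves and of $N$ as the number of nodes with one child. The nonempty words that do not annihilate $|o\rangle=|0,1\rangle$ are exactly the codes of Andr\'e trees. The code of $T\in\mathcal{AT}_{n,k}$ sends $|o\rangle$ to $q^{\alpha(T)}|k,n+1-2k\rangle$.

By \eqref{eq-binomials} and the description preceding it, the last two factors in Lemma~\ref{lem-factor} generate the strictly decreasing words. The first two generate the weakly increasing words. A nonempty word splits into a strictly decreasing word followed by a weakly increasing one in exactly two ways if it has no peak, and in no way otherwise. So, for $m\ge1$, the sum of the peakless words of length $m$ acts as $\zeta(\frac12\vartheta h_m)$. By the same splitting, $\frac12\vartheta h_m$ is the generating function of the peakless words of length $m$ in the positive integers.

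Over any totally ordered alphabet, let $[I]$ be the formal sum of the words of length $n$ with peak set $I$. We may assume that $I$ has no two consecutive elements. Cut $[n]$ after each element of $I$, and multiply the sums of peakless words for the resulting blocks. The product is the sum of $[I']$ over all $I'\subseteq I\cup(I+1)$. Each peak set $I'\ne I$ that occurs has fewer elements than $I$, or equally many and a larger sum. By induction, $[I]$ is a polynomial in the peakless sums, and this polynomial does not depend on the alphabet.

Let $g=\sum_{\Pk(\pi^{-1})=I}F_{n,\Des(\pi)}$. By \eqref{eq-ribbon} and the last two paragraphs, $g\in\Gamma$ and
\[
\zeta(g)|o\rangle=\sum_{k\ge1}\;\sum_{\substack{T\in\mathcal{AT}_{n,k}\\ \Pk(\omega(T))=I}}q^{\alpha(T)}\,|k,n+1-2k\rangle .
\]
The left side of the theorem is $A_g$, by the proof of Corollary~\ref{cor-sets}. Applying $\Phi$ and Lemma~\ref{lem-spec} finishes the proof. \qed

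\medskip
\noindent{\bf Proof of Theorem \ref{thm-des}.}
Let $\kappa=\frac12$, and replace $q$ by $q^2$. Let the letters act by
\[
\mathsf a_i|K,N\rangle=q^i|K,N+1\rangle\quad(i<2K),\qquad
\mathsf b_i|K,N\rangle=q^{2K+i}|K+1,N-1\rangle\quad(i<2N),
\]
and by zero otherwise. A code $\omega\in\mathcal C_{n,k}$ sends $|o\rangle$ to $q^{\mathrm{wt}(\omega)}|k+\frac12,n-2k\rangle$, and words that are not codes annihilate it.

Read from right to left, the four factors in Lemma~\ref{lem-factor} generate the descent-free words in the odd letters $\mathsf a$, the odd letters $\mathsf b$, the even letters $\mathsf b$ and the even letters $\mathsf a$. So $\zeta(\vartheta h_m)$ acts as the sum of all descent-free words of length $m$. Let $\mu$ be the composition of $n$ whose set of proper partial sums is $S$. Then $\zeta(\vartheta h_\mu)$ acts as the sum of the words with $\Des(\omega)\subseteq S$. By \eqref{eq-ribbon}, $h_\mu$ is the sum of $F_{n,\Des(\pi)}$ over $\Des(\pi^{-1})\subseteq S$. The theorem now follows from inclusion--exclusion, Lemma~\ref{lem-spec} and the proof of Corollary~\ref{cor-sets}. \qed

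\end{document}
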